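# Finite-Size Effects on Interfacial Free Energies to All Orders: Rigorous Results for the Two-Dimensional Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulation estimates of an interfacial tension carry logarithmic finite-size corrections, for which Schmitz, Virnau and Binder proposed a phenomenological law with an undetermined constant. We prove this law for the square-lattice Ising model at every temperature below $T_c$, and go beyond it. For periodic and antiperiodic boundary conditions, the plateau of the magnetization distribution is computed with a relative error smaller than every power of the box width $L$. The result covers square as well as elongated boxes. It gives the logarithmic prefactors, closed forms for the constant, the next correction of order $L^{-2}$, and a relation between three ensembles that holds to all orders.

## I. Introduction

The tension of the interface between coexisting phases controls nucleation and wetting. Simulations usually obtain it by comparing a finite box that contains interfaces with one that does not [1,2], and the result converges slowly. For a two-dimensional box of width $L$ along the interface and height $N\equiv L_z$, Schmitz, Virnau and Binder [1] proposed

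$$\gamma_{L,N}=\gamma-x_\perp\frac{\ln N}{L}+x_\parallel\frac{\ln L}{L}+\frac CL .\tag{1}$$

They inferred $x_\perp$ and $x_\parallel$ from the translational entropy of the interface, capillary waves and "domain breathing". They tested these values by simulation and fitted $C$.

When the magnetization is not conserved, Eq. (1) follows from the known transfer matrix spectrum [3,4]. The difficulty lies in the canonical ensemble. Wiese [5] used a continuum Gaussian capillary-wave model to predict the leading prefactor of the histogram plateau in a square box. Iwasaki et al. [6] gave a heuristic formula for elongated three-dimensional boxes that includes competing interface orientations. On the rigorous side, Shlosman [7] found the exponential rate on the square torus at low temperature. The Wulff theory of droplets [8–10] now reaches up to $T_c$, and Hryniv and Wallace [11] obtained sharp large-deviation asymptotics at low temperature. We know of no proof of the prefactor on the torus, and of no formula for it beyond leading order.

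Here we determine the plateau to all orders in $1/L$. Three ingredients are used:

(i) Contour estimates in the style of Refs. [8–10] reduce the problem to one or two independent interfaces.

(ii) The sum over interface positions is evaluated by residues. One pole gives the plateau, and the others describe a ripple caused by the lattice.

(iii) A twist argument, modeled on that of Lieb, Schultz and Mattis [12], shows that capillary waves suppress this ripple faster than any power of $L$.

We treat only the two-dimensional Ising model, at fixed temperature and with $N$ at most polynomial in $L$. No simulations are reported. Section II states the results, Sec. III develops the tools, Sec. IV contains the proof, and Sec. V concludes.

## II. The Finite-Size Law

### A. System geometry and boundary conditions

Consider spins $\sigma_y=\pm1$ at the sites $y=(x,z)$ of an $L\times N$ torus, with $V=LN$, zero field and reduced coupling $K>K_c$. Besides periodic boundary conditions (PBC), we use antiperiodic ones (APBC), in which the bonds between rows $N$ and $1$ (the *seam*) change sign. The partition functions are $Z_p$ and $Z_a$. The probabilities that $M=\sum_y\sigma_y$ equals $k$ are $P_p(k)$ and $P_a(k)$, where always $k\equiv V \pmod 2$.

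Let $m$ be the spontaneous magnetization and $\chi=\sum_y(\langle\sigma_0\sigma_y\rangle_+-m^2)$. The interfacial tension in units of $k_BT$ is $\gamma=2K+\ln\tanh K$. Define $\gamma_\theta>0$ by $\cosh\gamma_\theta=\cosh\gamma+1-\cos\theta$, and set

$$\epsilon_L=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,e^{-L\gamma_\theta}=\sqrt{\frac{\sinh\gamma}{2\pi L}}\;e^{-\gamma L}\Big[1+\frac BL+O(L^{-2})\Big],\qquad B=\frac{\sinh\gamma+3\coth\gamma}{8}.\tag{2}$$

The expansion follows by Laplace's method from

$$\gamma_\theta=\gamma+\frac{\theta^2}{2\sinh\gamma}-\Big(\frac1{24\sinh\gamma}+\frac{\cosh\gamma}{8\sinh^3\gamma}\Big)\theta^4+\dots$$

The direction-dependent tension $\tau(y)$ is the support function of the Wulff set $\mathcal W=\{(u,v):\cosh u+\cosh v\le1+\cosh\gamma\}$ [13]. This set contains the disc of radius $\gamma$, so $\tau(y)\ge\gamma|y|$ and $|\mathcal W|\ge\pi\gamma^2$. A droplet and a pair of flat interfaces have equal cost at $|k|/(mV)=\alpha_c$, where

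$$\alpha_c=1-\frac{2\gamma^2L}{|\mathcal W|N}\ \ge\ 1-\frac2\pi\qquad(N\ge L).$$

Fix $K$, $p\ge2$ and $\delta>0$. A quantity is *negligible* if it is $O(L^{-n})$ for every $n$, uniformly in the remaining variables. We write $X\simeq Y$ if $X/Y-1$ is negligible. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. The letters $c,c'$ denote positive constants that may change from line to line.

### B. The plateau

**Theorem.** *Let $K>K_c$ and $L\le N\le L^p$. Then*

$$P_a(k)\simeq\frac1{mV}\qquad\text{for }|k|\le(1-\delta)mV,\tag{3}$$

$$P_p(k)\simeq\frac{(N\epsilon_L)^2+(L\epsilon_N)^2}{2mV}\qquad\text{for }|k|\le(\alpha_c-\delta)mV.\tag{4}$$

The two terms in Eq. (4) belong to the two orientations of the interfaces. We put $\Omega=1+(L\epsilon_N/N\epsilon_L)^2$. It equals $2$ for a square box, and $1+e^{-2\gamma(N-L)}+o(1)$ in general.

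### C. Interfacial tensions

Take $N$ even. The ensemble switch method [1] uses two independent periodic $L\times N/2$ boxes as its reference. Let $Z_0$ be their joint partition function. A superscript c denotes restriction to total magnetization zero. Each estimator has the form $\gamma_{L,N}=-(n_IL)^{-1}\ln R$, with $n_I=1$ for APBC and $n_I=2$ for PBC.

**Corollary.** *For each estimator in Table I,*

$$\gamma_{L,N}=\gamma-x_\perp\frac{\ln N}{L}+x_\parallel\frac{\ln L}{L}+\frac CL-\frac B{L^2}+O\Big(\frac{\ln^{28}L}{L^3}\Big).\tag{5}$$

*Moreover, up to a negligible error,*

$$2\gamma_{L,N}^{\rm PBC(c)}=\gamma_{L,N}^{\rm APBC(gc)}+\gamma_{L,N}^{\rm APBC(c)}-\frac{\ln\Omega}{L}.\tag{6}$$

**Table I.** Coefficients in Eq. (5); gc means grand canonical and c canonical.

| Estimator | $R$ | $x_\perp$ | $x_\parallel$ | $C$ |
|---|---|---|---|---|
| APBC(gc) | $Z_a/Z_0$ | $1$ | $1/2$ | $\frac12\ln\dfrac{8\pi}{\sinh\gamma}$ |
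| APBC(c) | $Z_a^{\rm c}/Z_0^{\rm c}$ | $1/2$ | $1$ | $\frac12\ln\dfrac{4m^2}{\chi\sinh\gamma}$ |
| PBC(c) | $Z_p^{\rm c}/Z_0^{\rm c}$ | $3/4$ | $3/4$ | $\frac14\ln\dfrac{32\pi m^2}{\Omega^2\chi\sinh^2\gamma}$ |
| Histogram [2] | $P_p(0)/\max_kP_p(k)$ | $3/4$ | $3/4$ | $\frac14\ln\dfrac{8\pi m^2}{\Omega^2\chi\sinh^2\gamma}$ |

The first row is classical and is included for comparison. For $N=L$, the leading order of the last row is Wiese's prediction [5].

## III. Methods

We use three scales,

$$r=\lceil\ln^2L\rceil,\qquad s=\lceil L^{0.7}\rceil,\qquad N_0=\lfloor L^{0.8}\rfloor .$$

Throughout this section the height may be any $N$ with $N_0\le N\le L^p$.

### A. Transfer matrix

We need the spectrum of the symmetric column-to-column transfer matrix [14]. Apart from a common factor $(2\sinh2K)^{N/2}$, its eigenvalues are

$$\exp\Big(\tfrac12\sum_\theta\gamma_\theta-\sum_i\gamma_{\theta_i}\Big).$$

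Here $\theta$ runs modulo $2\pi$ over either $2\pi\mathbb Z/N$ or $2\pi(\mathbb Z+\frac12)/N$, and the $\theta_i$ are distinct members of the same set. Their number is even for PBC and odd for APBC. For APBC the matrix commutes with the twisted shift $S$, which is induced by $(\sigma_1,\dots,\sigma_N)\mapsto(\sigma_2,\dots,\sigma_N,-\sigma_1)$. The eigenvalue of $S$ is $\exp(-i\sum_i\theta_i)$.

Since $\gamma_\theta$ is analytic, both sums $\sum_\theta\gamma_\theta$ differ from the corresponding integral by $O(e^{-cN})$. Also $\sum_\theta e^{-L\gamma_\theta}\simeq N\epsilon_L$. Indeed, shifting $\theta$ by $\pm iL^{-1/2}$ bounds the $n$th nonzero term of the Poisson sum by $c'Ne^{-\gamma L-|n|N/\sqrt L}$. Hence, for a constant $\phi$,

$$Z_p\simeq2e^{\phi V},\qquad Z_a\simeq N\epsilon_LZ_p.\tag{7}$$

Let $\mathsf T$ be the APBC matrix, normalized to have largest eigenvalue $1$. For $L^{0.9}\le n\le2L$ and $1\le\ell\le L$,

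$$1\le\operatorname{Tr}\mathsf T^n\le3N,\qquad\|\mathsf T^\ell(S-1)\|\le c'\ell^{-1/2}.\tag{8}$$

For the second bound, one-particle states contribute at most $c'|\theta|e^{-c\ell\theta^2}$, and all other states at most $c'e^{-2\gamma\ell}$.

### B. Contours

Add the north-east diagonals to the lattice, with zero coupling. Domain walls then form disjoint simple loops on a honeycomb lattice whose vertices are the triangles. An edge crossing an original bond has weight $e^{-2K}=\tanh K^*$, and an edge crossing a diagonal has weight $1$. Each triangle is located at the center of its plaquette. Diameters are taken in the sup norm, and are infinite for non-contractible loops.

For a graph $G$ obtained by deleting honeycomb vertices, let $\mathcal Z(G)$ be the total weight of its loop configurations and $\mathbb P_G$ the associated measure. We write $\mathbb P$ when nothing is deleted. The PBC and APBC contours have the law $\mathbb P$ conditioned on the mod 2 winding class $(0,0)$ and $(1,0)$, respectively.

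For a family $\Gamma$ of disjoint loops or paths with weight $\omega(\Gamma)$, put

$$q_G(\Gamma)=\omega(\Gamma)\,\mathcal Z(G-\Gamma)/\mathcal Z(G).$$

For loops, this is the probability that they all occur. We write $q$ on the full torus.

Contracting the edges of weight $1$ identifies $\mathcal Z(G)$ with the high-temperature expansion of a square-lattice Ising model at $K^*<K_c$, with some bonds removed. This gives three standard facts [10].

(a) *$q_G(\Gamma)$ decreases when $G$ grows.* The ratio $\mathcal Z(G)/\mathcal Z(G-\Gamma)$ is the expectation of $\prod_{uv}(1+\sigma_u\sigma_v\tanh K^*)$, taken over the bonds removed with $\Gamma$. It increases with $G$ by Griffiths' inequality.

(b) *The sum of $q_G(\pi)$ over paths $\pi$ from $u$ to $v$ inside a planar box is at most $e^{-\tau(v-u)}$.* By (a), we may shrink $G$ to a slightly larger box. The sum is then part of the expansion of a dual two-point function. This is bounded by its value in the plane, which is at most $e^{-\tau(v-u)}$ [10,13].

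(c) *For vertex sets $A,A'$ at distance $\rho$,*

$$\Big|\ln\frac{\mathcal Z(G-A-A')\,\mathcal Z(G)}{\mathcal Z(G-A)\,\mathcal Z(G-A')}\Big|\le c'V^2e^{-c\rho}.$$

The logarithm is a double integral of truncated bond–bond correlations. Lebowitz's inequality bounds these by products of two-point functions, which decay exponentially by the Simon–Lieb inequality [15].

The *skeleton* at scale $a\le s$ of a loop of diameter greater than $2a$ is built as follows. Mark a starting vertex, follow the loop, and mark the first vertex at sup-distance $a$ from the previous mark. Continue until the loop closes, and join the marks to a closed polygon. This polygon is homotopic to the loop. All its sides except the last have $\tau$-length at least $\gamma a$. Let $\mathcal T_a$ be the total $\tau$-length of all skeletons.

**Lemma 1.** *(i) Under any $\mathbb P_G$, w.o.p. all loops have diameter less than $r/2$.*

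*(ii) For $L^{0.2}\le a\le s$, one has $\mathbb P(\mathcal T_a\ge t)\le2\exp[-t(1-c'\ln L/a)]$.*

*Proof.* Cut the loops just before each mark into disjoint paths $\pi_1,\dots,\pi_n$. Then $q_G(\Gamma)\le\prod_iq_{G_i}(\pi_i)$, where $G_i=G-\pi_1-\dots-\pi_{i-1}$. Sum over the paths in reverse order and use (b). A given family of skeletons therefore has probability at most $\prod_{\rm sides}c'e^{-\tau({\rm side})}$.

For (i), take $a$ to be a large constant. Each side has at most $c'a$ choices, so the probability of a loop of diameter at least $r/2$ is at most

$$c'V\sum_{n\ge cr/a}(c'ae^{-\gamma a})^{n-1}.$$

This is negligible.

For (ii), there are at most $(c'V)^n$ families with $n$ sides, and each has $\mathcal T_a\ge\gamma an/2$. A fraction $c'\ln L/a$ of the exponent thus suffices to make the sum over all families at most $2$. ∎

### C. Translational entropy of one interface

Call a loop *regular* if it has winding $(\pm1,0)$ and vertical extent at most $10s$. Its *position* is the highest $z$ for which it crosses the bond from $(0,z)$ to $(0,z+1)$, taken modulo $N$. Its *shape* is the loop modulo vertical translations. Let $\nu$ be the distribution of shapes with weights proportional to $q$.

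**Lemma 2.** *With APBC, w.o.p. exactly one loop has diameter at least $r/2$, and it is regular. The total $q$-weight of regular loops at a given position is $\simeq\epsilon_L$. The weights of $\nu$ for different heights $N$ agree in the sense of $\simeq$. Regular loops at distance at least $s$ satisfy $q(\lambda\cup\lambda')\simeq q(\lambda)q(\lambda')$.*

*Proof.* By Eq. (7) and Lemma 1(i), the class $(1,0)$ has $\mathbb P$-probability $\simeq N\epsilon_L$. It requires a loop with odd horizontal winding. If that loop is not regular, its skeleton at scale $s$ has $\tau$-length at least

$$\gamma\sqrt{L^2+s^2}\ge\gamma L+cL^{0.4}.$$

By Lemma 1(ii), this has probability at most $e^{-\gamma L-cL^{0.4}}$. Given a regular loop, Lemma 1(i) shows that w.o.p. all other loops are small. Translation invariance now gives the first two claims.

The last claim is fact (c). The same fact compares $q(\lambda)$, on any of the tori, with its value in a band of height $12s$ around $\lambda$. This gives the third claim. ∎

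### D. Fluctuations in the bulk

We condition on one of three kinds of *background*:

1. APBC and one regular loop.
2. PBC and two regular loops at distance at least $s$.
3. PBC and the collection of loops that visit a fixed connected set of triangles of diameter $r$. These loops are w.o.p. of diameter less than $r/2$, which we assume.

Let $F$ be the set of corners of the triangles on these loops, together with the corners of the fixed set in case 3. Let $\varsigma$ be one of the two spin configurations having just these loops. The background includes the choice of $\varsigma$, through the condition $\sigma=\varsigma$ on $F$. The two choices are equally likely.

Write $\sigma=\varsigma\tilde\sigma$. Then $\tilde\sigma$ has the law $\mu_F$ of the periodic ferromagnet with spins fixed to $+1$ on $F$. The contours of $\tilde\sigma$ have a law $\mathbb P_G$, conditioned on an event that occurs whenever all loops have diameter less than $r/2$. In that case no loop can enclose a component of $F$, so all minus spins lie inside small loops. By Lemma 1(i), w.o.p. every minus cluster therefore has diameter less than $r/2+2$. The same argument shows that w.o.p. one of the two choices of $\varsigma$ does occur.

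**Finite-range approximation.** Run heat-bath dynamics from time $-\infty$, with independent random numbers at each site. This couples the plus measures in all regions monotonically [16]. Let $\xi_y$ be the resulting spin at $y$ when the sites of $F$ and all sites outside the box $\Lambda_y$ of radius $r$ about $y$ are fixed to $+1$. Then $\xi_y\ge\tilde\sigma_y$. Moreover, $\xi_y$ depends only on $F\cap\Lambda_y$ and on the random numbers in $\Lambda_y$.

Under $\mu_F$, reveal the minus clusters that meet the complement of $\Lambda_y$, together with their plus boundaries. W.o.p. they do not reach $y$, and what remains is a subregion of $\Lambda_y$ with plus boundary conditions. By the FKG inequality, the conditional mean of $\tilde\sigma_y$ is then at least $\langle\xi_y\rangle$. Hence $\langle\xi_y-\tilde\sigma_y\rangle$ is negligible, and w.o.p.

$$M=X:=\sum_y\varsigma_y\xi_y .$$

**Cumulants.** We use the following bound [17]. If $n_0$ variables are bounded by $1$ and have a dependency graph of degree less than $\Delta$, then the $n$th cumulant of their sum is at most $n_02^{n-1}n^{n-2}\Delta^{n-1}$ in modulus. The cumulants of $X$ thus obey

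$$|\kappa_n|\le V\,n!\,(c'r^2)^{n-1}.\tag{9}$$

The same bound applies to partial sums. By the exponential Chebyshev inequality, a sum over $n_0\ge\sqrt L$ sites is w.o.p. within any fixed multiple of $n_0$ of its mean. We refer to this as *concentration*.

Define

$$\Phi(h)=\exp\sum_{n\le r}\kappa_n\frac{h^n}{n!}.$$

By Eq. (9), $\langle e^{hX}\rangle\simeq\Phi(h)$ for complex $|h|\le3r/L$.

A joint cumulant of at most $r$ of the variables $\xi_y$ vanishes unless they lie within distance $2r^2$ of each other. Thus $\ln\Phi$ is a sum over sites of terms that depend only on the background within distance $O(r^2)$. Away from $F$ and from the seam, the term at $y$ equals $f(\varsigma_yh)$, where

$$f(h)=\sum_{n\le r}f_n\frac{h^n}{n!},\qquad f_n\in\mathbb R,\qquad|f_n|\le n!\,(c'r^2)^{n-1}.$$

Minus clusters in the planar plus phase have exponential tails [18]. The same coupling in the plane therefore gives $f_1\simeq m$ and $f_2\simeq\chi$.

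Counting the exceptional sites gives

$$\kappa_1=m\sum_y\varsigma_y+O(Ls),\qquad\kappa_2=\chi V+O(Lsr^2).$$

In case 3 these errors are only $O(r^2)$ and $O(r^4)$. Together with Eq. (9), this implies

$$|\Phi(u+it)|\le2\exp(\kappa_1u-cVt^2)\qquad\text{for }|u|\le r/V,\ |t|\le2r/L.\tag{10}$$

**Fourier inversion.** Choose $cV$ mutually non-adjacent sites outside $F$, and condition on all other spins, as in Ref. [19]. The chosen spins become independent and uniformly non-degenerate. Hence $|\langle e^{itM}\rangle|\le e^{-cVt^2}$ for $|t|\le\pi/2$. For $N\ge L/2$ and any $t_0\in[r/L,2r/L]$, it follows that

$$\Pr(M=k\mid\text{background})=\frac1{\pi i}\int_{-it_0}^{it_0}\Phi(h)e^{-hk}\,dh+\text{negligible}.\tag{11}$$

## IV. Proof of the Finite-Size Law

### A. Capillary waves

In this subsection we work on the auxiliary APBC torus of height $N_0$. Let $\Phi_\lambda$ be the function $\Phi$ for a loop of shape $\lambda$ at position $j_0=\lfloor N_0/2\rfloor$, with the plus phase below it.

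**Lemma 3.** *The average $\mathbb E_\nu\Phi_\lambda(it)$ is negligible for $1/L\le|t|\le2r/L$.*

*Proof.* By complex conjugation we may take $t>0$. Set

$$g=\lfloor L^{0.01}\rfloor,\qquad\ell=\lfloor L^{0.1}\rfloor,\qquad b=\Big\lfloor\frac{\pi}{2mgt}\Big\rfloor,\qquad w=b+2\ell .$$

Then $L^{0.98}\le w\le c'L^{0.99}$. Let $U=\exp(it\sum_z\sigma_z)$ act on columns, and let $\Pi$ project on the columns with $|\sum_z\sigma_z|\le mN_0/2$. We first show that

$$Y=\Pi\,(U\mathsf T)^w\,\Pi\quad\text{satisfies}\quad\|Y\|\le\tfrac12.\tag{12}$$

Put $H=(U\mathsf T)^b$. Replacing the first and last $\ell$ factors $U$ in $Y$ by $1$ costs at most $2\ell tN_0=o(1)$ in norm. By Eq. (8), replacing $H$ by $S^gHS^{-g}$ between the two factors $\mathsf T^\ell$ costs $O(g\ell^{-1/2})=o(1)$. Therefore

$$Y=\tfrac12\,\Pi\,\mathsf T^\ell\big(H+S^gHS^{-g}\big)\mathsf T^\ell\,\Pi+o(1).\tag{13}$$

The shift commutes with $\mathsf T$, and $S^gUS^{-g}=U\exp(-2it\sum_{z\le g}\sigma_z)$. Let $Q$ be the magnetization of the lowest $g$ rows in the $b$ middle columns. In Eq. (13), each configuration then carries its Boltzmann weight times a factor of modulus at most $|\cos tQ|$.

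The operator in Eq. (13) is thus bounded entrywise by $\frac14\mathsf T^w+E$. Here $E$ is $\mathsf T^w$ restricted to the event $\mathcal B$ that the first column satisfies $\Pi$ and $|\cos tQ|>\frac14$. We have

$$\|E\|^2\le\operatorname{Tr}EE^{\top}\le\operatorname{Tr}E\,\mathsf T^w\le3N_0\Pr(\mathcal B),$$

where the probability refers to the $2w\times N_0$ APBC torus. Section III applies to that torus too, so it has one regular loop w.o.p. There are two cases.

- The loop comes within $N_0/10$ of the seam. The mean magnetization of a column then has modulus at least $(0.8-o(1))mN_0$. By concentration, $\Pi$ fails w.o.p.
- Otherwise the lowest $g$ rows lie deep in one phase. By concentration, w.o.p. $|Q|$ is within ten percent of $mgb$. Since $tmgb\to\pi/2$, this gives $|\cos tQ|<\frac14$.

Hence $\Pr(\mathcal B)$ is negligible, which proves Eq. (12).

Return to the $L\times N_0$ torus. Let $\Psi$ be the indicator of the following two conditions:

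- The highest vertical bond of column $0$ crossed by a loop of diameter at least $r$ has index $j_0$.
- The spins in the lowest quarter of column $0$ have positive sum.

This depends only on the columns within distance $2r$ of column $0$. By Lemma 2 and concentration, w.o.p. it coincides with the indicator that the interface has position $j_0$ and the plus phase below it. Therefore

$$\langle\Psi e^{itM}\rangle=\frac{1}{2N_0}\,\mathbb E_\nu\Phi_\lambda(it)+\text{negligible}.$$

On this event all columns satisfy $\Pi$ w.o.p. We may therefore insert projectors so as to form $n=\lfloor L/2w\rfloor\ge cL^{0.01}$ consecutive blocks $Y$ in the half of the torus opposite column $0$. Up to a negligible error,

$$\langle\Psi e^{itM}\rangle=\operatorname{Tr}(Y'Y^n)/\operatorname{Tr}\mathsf T^L,$$

where $Y'$ is bounded entrywise by $\mathsf T^{L-nw}$. With Hilbert–Schmidt norms and Eqs. (8) and (12), the modulus is at most

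$$\|Y'\|_{\rm HS}\,\|Y\|_{\rm HS}\,\|Y\|^{n-1}\le3N_0\,2^{1-n}.$$

This is negligible. ∎

### B. Summing over the interface position

Let $L/2\le N\le L^p$ and $|k|\le(1-\delta)mV$. Put $j_1=\lceil\delta N/4\rceil$ and $j_2=N-j_1$. We treat two situations together.

- For APBC, a loop of shape $\lambda$ has position $j$, and the plus phase lies below it.
- For PBC, a regular loop $\lambda'$ is held fixed, and a loop of shape $\lambda$ lies $j$ rows above it. The plus phase fills the region from $\lambda'$ up to $\lambda$.

In both situations $\kappa_1=mL(2j-N)+O(Ls)$.

**Lemma 4.** *In both situations,* $\displaystyle\sum_{j_1\le j<j_2}\mathbb E_\nu\Pr(M=k\mid j,\lambda)\simeq\frac1{mL}$.

*Proof.* Raising $\lambda$ by one row turns $L$ bulk sites from minus to plus. By the locality of $\ln\Phi$,

$$\ln\Phi_j(h)=jD(h)+\psi_\lambda(h)+\zeta(h),\qquad D(h)=L[f(h)-f(-h)].\tag{14}$$

Here $\zeta$ depends on neither $j$ nor $\lambda$. The shape term $\psi_\lambda$ is the same in every geometry, including the auxiliary torus.

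For $|h|\le3r/L$, we have $D'(h)=2mL(1+o(1))$, and $D$ is imaginary on the imaginary axis. The zeros of $e^D-1$ in this disc are therefore simple and imaginary:

$$h_0=0,\qquad h_n=\frac{i\pi n}{mL}\,(1+o(1)).$$

Choose $t_0\in[r/L,2r/L]$ with $e^{D(it_0)}=-1$. Summing Eq. (11) over $j$ gives, up to a negligible error,

$$\frac1{\pi i}\int_{-it_0}^{it_0}\frac{\Phi_{j_2}(h)-\Phi_{j_1}(h)}{e^{D(h)}-1}\,e^{-hk}\,dh .$$

The integrand is entire, so we move the path to $\operatorname{Re}h=r/V$. At $j_1$ we have $\kappa_1-k\le-cV$. By Eq. (10), the term with $\Phi_{j_1}$ is then at most $e^{-cr}$ times a power of $L$.

At $j_2$ we have $\kappa_1-k\ge cV$. We move that term to $\operatorname{Re}h=-r/V$, where it is negligible for the same reason. On the horizontal segments at $\operatorname{Im}h=\pm t_0$, Eq. (10) gives the bound $c'e^{c'r-cr^2}$. Only the residues remain:

$$\sum_j\Pr(M=k\mid j,\lambda)=2\sum_{|h_n|<t_0}\frac{\Phi_{j_2}(h_n)\,e^{-h_nk}}{D'(h_n)}+\text{negligible}.\tag{15}$$

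The term $n=0$ equals $1/(f_1L)\simeq1/(mL)$.

There are $O(r)$ other terms, all with $1/L\le|h_n|\le2r/L$. By Eq. (14), the ratio $\Phi_{j_2}(h_n)/\Phi_\lambda(h_n)$ does not depend on $\lambda$. It is also bounded. Indeed, its numerator has modulus at most $2$, and $|\Phi_\lambda(h_n)|\to1$ because $LN_0|h_n|^2\to0$. By Lemmas 2 and 3, the $\nu$-average of each of these terms is negligible. ∎

*Proof of Eq. (3).* By Lemma 2, the interface position is uniform on $N$ values and its shape has law $\nu$, up to negligible errors. Positions outside $[j_1,j_2)$ have $|\kappa_1|\ge(1-\delta/2)mV-O(Ls)$, so by concentration they contribute negligibly. Apply Lemma 4 to $k$ and to $-k$, one for each choice of $\varsigma$. This gives $P_a(k)\simeq N^{-1}(mL)^{-1}$. ∎

### C. Two interfaces versus droplets

We now prove Eq. (4). Events whose probability is $e^{-2\gamma L}$ times a negligible factor may be discarded.

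Fix $\eta>0$, small in terms of $\delta$ and $K$, and put $a=\lceil L^{0.2}\rceil$. Let $\Gamma$ be the family of loops of diameter greater than $2a$. Let $\varsigma$ now be the configuration with contours $\Gamma$ that agrees with $\sigma$ outside the remaining loops. By Lemma 1(ii), we may assume

$$\mathcal T_a\le(2\gamma+\eta)L.\tag{16}$$

The skeletons then have $O(L/a)$ sides in total.

We may also assume

$$\Big|M-m\sum_y\varsigma_y\Big|\le\eta V.\tag{17}$$

To see this, we follow the block argument of Ref. [9]. Cut the torus along a grid into cells with sides of order $L^{1/4}$. Condition on $\Gamma$ and on the loops that visit the grid. The cells are then independent.

The cells met by $\Gamma$ have total area $O(L^{1.3})=o(V)$. The sites within distance $4a$ of the grid also number $o(V)$. In any other cell, the remaining loops are those of a planar Ising model with plus boundary conditions, conditioned on having no large loop. That event holds w.o.p. by Lemma 1(i). By the FKG inequality, each remaining site thus has mean $\varsigma_y(m+o(1))$.

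Hoeffding's inequality now bounds the probability that Eq. (17) fails by $2e^{-cV/L^{1/2}}\le2e^{-cL^{3/2}}$. This can be discarded.

Suppose that $M=k$ and that all loops of $\Gamma$ are contractible. By Eq. (17), they enclose a total area of at least $(1-\alpha_c+\delta-c'\eta)V/2$. A loop and its skeleton enclose the same points modulo 2, except within distance $O(a)$ of the marks. The exceptional area is $O(La)=o(V)$.

The Wulff inequality says that a closed polygon enclosing area $A$ has $\tau$-length at least $2\sqrt{|\mathcal W|A}$. Summing over the loops and using the definition of $\alpha_c$, we obtain

$$\mathcal T_a^2\ge4\gamma^2L^2+|\mathcal W|\,\delta V$$

for small $\eta$. This contradicts Eq. (16).

Hence there are non-contractible loops. They are mutually homotopic, and their number is even. By Eq. (16) there are exactly two, and they are either both horizontal or both vertical. The vertical case requires $N\le2L$.

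Consider a horizontal pair. If one of the loops is not regular, then $\mathcal T_s\ge2\gamma L+cL^{0.4}$, which can be discarded by Lemma 1(ii). The contractible loops of $\Gamma$ have skeleton length at most $\eta L$, so they enclose area $O(\eta^2L^2)+o(V)$. Equation (17) then forces the height $j$ of the plus domain into $[j_1,j_2)$.

Conversely, given such a pair, w.o.p. there is no other large loop. We may therefore add the contributions of all pairs. The lower boundary $\lambda'$ of the plus domain has $N$ positions. By Lemma 2, the two loops have total weight $\simeq\epsilon_L^2$ at given positions, with independent shapes. The choice of signs has probability $\simeq\frac12$. Lemma 4 gives

$$\frac12\,N\epsilon_L^2\,\frac1{mL}=\frac{(N\epsilon_L)^2}{2mV}.$$

If $N\le2L$, vertical pairs are handled by exchanging $L$ and $N$, which Lemma 4 permits. They contribute $(L\epsilon_N)^2/(2mV)$. If $N>2L$, this term is negligible compared with the first. Equation (4) follows. ∎

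### D. Domain breathing and the reference state

It remains to evaluate the denominators in Table I. Take a background of kind 3 in the plus phase. Then $\kappa_1=mV+O(r^2)$ and $\kappa_2=\chi V+O(r^4)$.

By Eq. (10), only $|t|\le r/\sqrt V$ matters in Eq. (11). In that range, Eq. (9) gives

$$|\Phi(it)|=e^{-\chi Vt^2/2}\,[1+O(r^{10}/V)].$$

For $|k-mV|\le2$, the phase of $\Phi(it)e^{-itk}$ is $O(r^7/\sqrt V)$, so its cosine is $1-O(r^{14}/V)$. The conditional probability of any $k$ is thus at most $2(2\pi\chi V)^{-1/2}[1+O(r^{14}/V)]$. This value is attained for $|k-mV|\le2$.

Each phase has probability $\frac12$ up to a negligible error. For any $k$, one of the two contributes negligibly, by concentration.

The same computation applies to the total magnetization of the two reference boxes. They are in opposite phases with probability $\simeq\frac12$, and then $\kappa_1=O(r^2)$. Equal phases contribute negligibly to $M=0$. Consequently,

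$$\max_kP_p(k)=\frac{1+O(r^{14}/V)}{\sqrt{2\pi\chi V}},\qquad\frac{Z_0^{\rm c}}{Z_0}=\frac{1+O(r^{14}/V)}{\sqrt{2\pi\chi V}}.\tag{18}$$

*Proof of the Corollary.* Equation (7) gives $Z_0\simeq2Z_p$. With the Theorem, the first three ratios of Table I are, in the sense of $\simeq$,

$$\frac{N\epsilon_L}{2},\qquad\frac{N\epsilon_L}{2mV}\,\frac{Z_0}{Z_0^{\rm c}},\qquad\frac{\Omega\,(N\epsilon_L)^2}{4mV}\,\frac{Z_0}{Z_0^{\rm c}}.$$

The third is $\Omega$ times the product of the first two, which proves Eq. (6). The histogram ratio is twice the third, up to the error in Eq. (18). Inserting Eqs. (2) and (18) yields Eq. (5) and Table I. ∎

## V. Summary and Outlook

We have proved the two-dimensional Ising case of the law of Ref. [1] at all $T<T_c$, computed its constant, and obtained the canonical plateau to all orders in $1/L$. Three consequences concern the analysis of simulations.

First, the constant can be compared with published fits. For APBC(gc), Ref. [1] writes the correction as $-L^{-1}\ln(N/w_L)+c_0/L$, with $w_L^2=L/(2\sinh\gamma)$. Table I gives $c_0=\ln(4\sqrt\pi)\approx1.96$ at every temperature. The values reported there for three temperatures are $1.94$, $1.98$ and $1.99$.

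Second, the term $-B/L^2$ is the same for all four estimators, so agreement between ensembles cannot reveal it. Its coefficient grows like $3/(8\gamma)$ as $T_c$ is approached.

Third, the susceptibility does not appear in Eqs. (3) and (4). The domain breathing contribution enters only through the height of the bulk peak, Eq. (18). It can be avoided by using the normalized histogram, since

$$\frac{2mL\,P_p(k)}{\Omega N}\simeq\epsilon_L^2 .$$

The left side is independent of $k$ and $N$ to all orders, throughout the range of the Theorem.

The three-dimensional case and off-lattice fluids remain open. The roughness of the interface entered our proof through the second bound in Eq. (8), which removed the poles with $n\ne0$ from Eq. (15). For a rigid three-dimensional interface these poles should survive whenever $N\lesssim L^2$. We therefore expect a comb-shaped plateau, with different logarithmic prefactors, below the roughening temperature. This expectation is heuristic, and we have not proved it.
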